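\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\Gm}{\mathbf{G}_{\mathrm m}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Eichler integrals and the semi-simplicity of $U_p$.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction.}\label{sec1}

Write $S_k(N)$ for the space of complex cusp forms of weight $k\geq2$ on
$\Gamma_1(N)$. For a prime $p$, let $T_p$ be the Hecke operator on this
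space; it is the operator $U_p$ when $p$ divides $N$. Coleman and Edixhoven
proved in \cite{CE} that $T_p$ is semi-simple whenever $p^3\nmid N$. Their
theorem is unconditional for $k=2$. For $k\geq3$ and $p\mid N$ it assumes
that a crystalline Frobenius is semi-simple, which would follow from Tate's
conjecture. We give a simpler proof of the theorem, for all weights and all
primes, under the same hypothesis.

The essential point is that the Hecke polynomial
$x^2-a_px+\eps(p)p^{k-1}$ of an eigenform $f=\sum a_nq^n$ of level prime
to $p$ has distinct roots. In \cite{CE} this polynomial is related to
Frobenius on an object of rank two attached to $f$, and Frobenius is shown
not to be a scalar. In weight two this takes Shimura's abelian variety,
modified to carry an action of a maximal order, the module structure of its
differentials, and the Eichler--Shimura relation. In higher weight it takes
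Scholl's motive, the characteristic polynomial of Frobenius on it, Faltings's
comparison theorem, and Fontaine's weak admissibility.

Our argument needs none of these, and Hecke operators enter it only through
the recursion for the numbers $a_{p^m}$. It goes as follows. Let
$F=\sum a_nn^{1-k}q^n$ be the Eichler integral of $f$. If a polynomial
$P=\sum c_ix^i$ kills Frobenius over $\FF_Q$, where $Q$ is a power of $p$,
then the series $\sum c_iF(q^{Q^i})$ has $p$-adically bounded coefficients.
If moreover the Hecke polynomial has a double root, a look at the
coefficients of the $q^{Q^m}$ shows that $P$ has one too. So it is enough
to take for $P$ the minimal polynomial of Frobenius.

The boundedness is a weak form of the congruences of Atkin and
Swinnerton-Dyer \cite{ASD}, and is not new. In weight two it goes back to
the work of Cartier \cite{Cartier} and Honda \cite{Honda} on formal groups;
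see also \cite{Katz2}. In higher weight the congruences are due to Scholl
\cite{Scholl1}. Kazalicki and Scholl \cite{KS} state them, for $p>k-2$, for
any polynomial that kills the class of the form. We prove the weak form
directly; this is easy because no denominators have to be tracked. A
suggestion of Scholl, that \cite{Scholl1} should give weak admissibility
directly, is recorded in \cite[Remark~3.4]{CE}. What we have not seen
elsewhere is the use of the congruences to pass from a double root of the
Hecke polynomial to a double root of $P$. From \cite{CE} we keep the idea of
starting from the semi-simplicity of Frobenius, and the reduction to the
Hecke polynomial by means of newforms.

Section~\ref{sec2} treats weight two, without any cohomology.
Section~\ref{sec3} treats arbitrary weight by a computation on the Tate
curve. Section~\ref{sec4} deduces the semi-simplicity of $T_p$. In weight
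one double roots do occur (see \cite[\S1]{CE}). This is visible in
Lemma~\ref{lem}: for $k=1$ the number $\mu$ in its proof would be a
$p$-adic unit.

\section{The case of weight two.}\label{sec2}

By an eigenform we mean a cuspidal Hecke eigenform $\sum a_nq^n$ with
$a_1=1$.

\begin{theorem}\label{thm2}
Let $f=\sum a_nq^n$ be an eigenform in $S_2(N)$ with character $\eps$, and
let $p\nmid N$ be a prime. Then the two roots of $x^2-a_px+\eps(p)p$ are
distinct.
\end{theorem}

We fix a field isomorphism $\CC\cong\overline{\QQ}_p$, and call a series
over $\CC$ \emph{bounded} if its coefficients are bounded for $|\cdot|_p$.
The following lemma serves for all weights.

\begin{lemma}\label{lem}
Let $f=\sum a_nq^n$ be an eigenform in $S_k(N)$ with character $\eps$, where
$k\geq2$ and $p\nmid N$. Put $F=\sum a_nn^{1-k}q^n$, and let $Q=p^e$ with
$e\geq1$. Suppose that
\[
G=\sum_i c_iF(q^{Q^i})
\]
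is bounded for some non-zero $P=\sum c_ix^i\in\CC[x]$ with simple roots.
Then the two roots of $x^2-a_px+\eps(p)p^{k-1}$ are distinct.
\end{lemma}

\begin{proof}
Suppose that both roots equal $\lambda$. The Hecke recursion says that
$\sum_m a_{p^m}x^m=(1-\lambda x)^{-2}$, so $a_{p^m}=(m+1)\lambda^m$. Put
$\mu=(p^{k-1}/\lambda)^e$. From $\lambda^2=\eps(p)p^{k-1}$ we get
$0<|\mu|_p<1$. The coefficient of $q^{Q^m}$ in $F$ is $(em+1)\mu^{-m}$.
For $m\geq\deg P$, its coefficient in $G$ is therefore
\[
\sum_i c_i\,(e(m-i)+1)\,\mu^{i-m}
=\mu^{-m}\bigl((em+1)P(\mu)-e\mu P'(\mu)\bigr).
\]
As $G$ is bounded, the arithmetic progression $(em+1)P(\mu)-e\mu P'(\mu)$
tends to zero as $m\to\infty$. Its common difference $eP(\mu)$ must then
vanish, and hence so does $e\mu P'(\mu)$. Thus $\mu$ is a multiple root of
$P$, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Replacing $N$ by a multiple prime to $p$, we may assume $N\geq5$. We take
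the model of $X_1(N)$ over $\ZZ_p$ that classifies embeddings of $\mu_N$ in
generalized elliptic curves. It is smooth and projective, and the cusp
$\infty$ is a section along which $q$ is a formal parameter
(see \cite[\S\S9.3, 12.3]{DI}). Let $J$ be its jacobian, an abelian scheme
over $\ZZ_p$. The Abel--Jacobi map based at $\infty$ gives a point
$s(q)\in J(\ZZ_p[[q]])$ with $s(0)=0$. Every holomorphic differential on a
curve comes from its jacobian, so there is an invariant differential
$\omega$ on $J_\CC$ with $s^*\omega=f\,dq/q=dF$.

Let $\pi$ be the Frobenius endomorphism of $J_{\FF_p}$. The algebra
$\QQ\otimes\End(J_{\FF_p})$ is semi-simple by Poincar\'e's reducibility
theorem, so its centre is a product of number fields. This centre contains
$\pi$. Hence $P(\pi)=0$ for some non-zero $P=\sum c_ix^i\in\ZZ[x]$ with
simple roots. Using the group law of $J$, put
\[
y=\sum_i c_i\,s(q^{p^i})\in J(\ZZ_p[[q]]).
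\]
Since $\omega$ is invariant, $y^*\omega=dG$ with $G=\sum c_iF(q^{p^i})$.
Modulo $p$ the point $s(q^{p^i})$ is $\pi^is(q)$, so $y$ reduces to
$P(\pi)s(q)=0$. Also $y(0)=0$. In formal coordinates $z_1,\dots,z_g$ along
the zero section of $J$, the point $y$ is therefore given by
$(py_1,\dots,py_g)$ with $y_j\in q\ZZ_p[[q]]$.

Write $\omega=\sum w_j\,dz_j$. The $w_j$ are bounded, because $\omega$ is a
$\CC$-linear combination of differentials defined over $\ZZ_p$. Being closed,
$\omega$ has a formal primitive $\sum_{m\geq1}L_m$, with $L_m$ homogeneous
of degree $m$. By Euler's identity $\sum mL_m=\sum z_jw_j$, so this series
is bounded. Since $p^m/m\in\ZZ_p$, the series
\[
G=\sum_{m\geq1}L_m(py_1,\dots,py_g)
 =\sum_{m\geq1}\frac{p^m}{m}\cdot mL_m(y_1,\dots,y_g)
\]
is bounded as well. Now apply Lemma~\ref{lem} with $Q=p$.
\end{proof}

\section{The case of arbitrary weight.}\label{sec3}

We first recall the objects needed to state the hypothesis on Frobenius.
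Let $f$ be an eigenform in $S_k(N)$ with character $\eps$, let $p\nmid N$,
and put $r=k-2$. Choose a multiple $N'\geq3$ of $N$ that is prime to $p$.
Put $\zeta=\exp(2\pi i/N')$, $t=q^{1/N'}$ and $W=\ZZ_p[\zeta]\subset\CC$.
The residue field of $W$ has $Q=p^e$ elements, and $\zeta^Q=\zeta$.

The $N'$-torsion of the Tate curve $\Gm/q^\ZZ$ over $W((t))$ has the basis
$(\zeta,t)$. Let $Y$ be the smooth affine curve over $W$ that classifies
elliptic curves with a basis of the $N'$-torsion having the same Weil
pairing as this one. Let $E^r$ be the $r$-th fibre power of the universal
elliptic curve $E$ over $Y$, and let $X$ be Deligne's compactification of
$E^r$, which is smooth and projective over $W$ (see \cite[\S5]{Deligne1} and
\cite[4.2.1]{Scholl2}). The cusp form $f$ defines a regular $(k-1)$-form
$\omega_f$ on $X_\CC$. Its expansion on the Tate curve is $f(q)\,\Omega$,
where
\[
\Omega=\frac{dq}{q}\wedge\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_r}{z_r}.
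\]

The de Rham cohomology of a smooth $p$-adic formal scheme over $W$ is,
functorially, the crystalline cohomology of its special fibre
\cite[\S7]{BO}. This is all the crystalline theory that we use. In
particular, the $Q$-th power Frobenius of $X_{\FF_Q}$ induces a linear
endomorphism $\phi$ of $\rH^{k-1}_\DR(X/W)\otimes_W\CC$. The hypothesis on
$f$ is that, for some choice of $N'$:
\begin{itemize}
\item[(S)] the class of $\omega_f$ lies in a $\phi$-stable subspace on which
$\phi$ is semi-simple.
\end{itemize}
Remark~\ref{rmk} explains why the hypotheses of \cite{CE} imply (S).

\begin{theorem}\label{thm3}
Let $f=\sum a_nq^n$ be an eigenform in $S_k(N)$ with character $\eps$, where
$k\geq2$ and $p\nmid N$. If $f$ satisfies {\rm(S)}, then the two roots of
$x^2-a_px+\eps(p)p^{k-1}$ are distinct.
\end{theorem}

\begin{proof}
Choose a non-zero $P=\sum c_ix^i$ with simple roots such that $P(\phi)$
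kills the class of $\omega_f$. We show that the series $G$ of
Lemma~\ref{lem} is bounded. Put $\theta=q\,d/dq$.

Let $S=\mathrm{Spf}\,R$ be the ordinary locus in the $p$-adic completion of
$Y$, and let $A$ be the part of the completion of $E^r$ above $S$. On $A$,
Frobenius has the following standard lift (compare
\cite[Appendix~2]{Katz1}). Over $S$, divide $E$ by the connected part of
$E[Q]$, which lifts the kernel of the $Q$-th power Frobenius. The quotient,
with the image of the level structure, is the pull-back of $E$ by a morphism
$\sigma\colon S\to S$. The quotient map thus gives an endomorphism $\Phi$
of $A$, lying over $\sigma$, that lifts the $Q$-th power Frobenius. On the
Tate curve we have divided by $\mu_Q$, so there $\Phi$ is given by
$t\mapsto t^Q$ and $z_j\mapsto z_j^Q$. Hence the form
$\eta=P(\Phi^*)\omega_f$ has the expansion
\[
\sum_i c_i\,Q^{i(k-1)}f(q^{Q^i})\,\Omega=(\theta^{k-1}G)\,\Omega .
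\]
Restriction from $X$ to $A$ carries $\phi$ to $\Phi^*$, so the class of
$\eta$ in $\rH^{r+1}_\DR(A/W)\otimes\CC$ is zero.

Since $S$ is affine of relative dimension one, the exact sequence of
complexes
$0\to\Omega^1_{S}\otimes\Omega^{\bullet-1}_{A/S}\to\Omega^\bullet_{A/W}
\to\Omega^\bullet_{A/S}\to0$ gives an exact sequence
\[
\rH^r_\DR(A/S)\xrightarrow{\ \nabla\ }\Omega^1_{R}\otimes_R\rH^r_\DR(A/S)
\longrightarrow\rH^{r+1}_\DR(A/W),
\]
in which $\nabla$ is the Gauss--Manin connection \cite{KO}. Tensor it over
$W$ with $\CC$. The form $\eta$ has top degree, so it defines an element of
the middle term. By what we have just seen, this element is $\nabla u$ for
some $u$.

Project $u$ to the K\"unneth component $\rH^1_\DR(E/S)^{\otimes r}$ and then
to $\Sym^r\rH^1_\DR(E/S)$; both maps commute with $\nabla$. Then pull back
to the Tate curve over the $p$-adic completion $B$ of $W((t))$. There
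$\rH^1_\DR$ has a basis $\omega=dz/z$, $\xi$ with
$\nabla_\theta\omega=\xi$ and $\nabla_\theta\xi=0$ (see \cite[A1.3]{Katz1}
or \cite[\S4]{KS}; the reason is that the periods of $dz/z$ are $2\pi i$ and
$\log q$). So $u$ becomes $\sum_{j=0}^ru_j\,\omega^j\xi^{r-j}$. The $u_j$
lie in $B\otimes_W\CC$, and hence are bounded series in $t^{\pm1}$. The
equation $\nabla u=\eta$ becomes
$\nabla_\theta u=(\theta^{k-1}G)\,\omega^r$, that is,
\[
\theta u_r=\theta^{k-1}G,\qquad
\theta u_{j-1}=-j\,u_j\quad(1\leq j\leq r).
\]
It follows that $\theta^{k-1}u_0=(-1)^rr!\,\theta^{k-1}G$. So $(-1)^rr!\,G$
differs from $u_0$ by a constant, and $G$ is bounded.
\end{proof}

\begin{remark}\label{rmk}
In \cite[Corollary~3.2]{CE} the assumption is that Frobenius is semi-simple
on the crystalline realization $M$ of Scholl's motive of $f$. Here one may
take $f$ to be a newform, as this does not change $a_p$ or $\eps(p)$. By its
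construction \cite{Scholl2}, $M$ is a Frobenius-stable subspace of
$\rH^{k-1}_\DR(X'/\QQ_p)$, where $X'$ is defined like $X$ but with no
condition on the Weil pairing. Over $W$, the scheme $X$ is a component of
$X'$. Restriction to it carries the $e$-th power of Frobenius to $\phi$,
and maps $M\otimes_{\QQ_p}\CC$ onto a subspace containing the class of
$\omega_f$. So the assumption implies (S).

In \cite[\S4]{CE} the assumption is Tate's conjecture: for every smooth
projective variety over a finite field of characteristic $p$, and every
$j$, the order of the pole of its zeta function at $s=j$ is the rank of its
group of cycles of codimension $j$ modulo numerical equivalence. This makes
Frobenius semi-simple on the rational crystalline cohomology of all such
varieties \cite[\S2]{Milne}, so it too implies (S).
\end{remark}

\begin{remark}
We also recover \cite[Theorem~3.1]{CE}, which says that Frobenius on $M$ is
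not multiplication by an element of $\QQ_p\otimes K$, where $K$ is the
coefficient field of $f$. Such a multiplication is semi-simple, and its
characteristic polynomial over $\QQ_p\otimes K$ is a square. That polynomial
is the Hecke polynomial \cite[4.2.3]{Scholl2}, so Theorem~\ref{thm3} rules
this out.
\end{remark}

\begin{remark}
The computation that ends the proof of Theorem~\ref{thm3} is the usual way
in which $\theta^{k-1}$ arises from the Gauss--Manin connection; see
\cite{Scholl1} and \cite{Coleman}.
\end{remark}

\section{Applications to Hecke operators.}\label{sec4}

\begin{theorem}[Coleman, Edixhoven]\label{thm4}
Let $N\geq1$ and $k\geq2$, and let $p$ be a prime with $p^3\nmid N$. If
$k\geq3$ and $p\mid N$, assume {\rm(S)} for the newforms of weight $k$ whose
level divides $N$ and is prime to $p$; this holds under Tate's conjecture.
Then $T_p$ is semi-simple on $S_k(N)$.
\end{theorem}

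\begin{proof}
We use two facts about newforms \cite[\S4.6]{Miyake}. First, $S_k(N)$ is
spanned by the $f(q^d)$, where $f=\sum a_nq^n$ is a newform of some level
$N_0\mid N$ and $d$ divides $N/N_0$. Second, $a_p\neq0$ if $p$ divides $N_0$
exactly once.

Fix such an $f$, and let $\eps$ be its character modulo $N_0$, so that
$\eps(p)=0$ if $p\mid N_0$. Fix a divisor $d$ of $N/N_0$ that is prime
to $p$. Let $p^v$ be the exact power of $p$ in $N/N_0$, and let $V$ be the
span of the forms $f_i=f(q^{dp^i})$ for $0\leq i\leq v$. It suffices to show
that $V$ is spanned by eigenvectors of $T_p$. If $v=0$, then
$T_pf_0=a_pf_0$. If $v\geq1$, then
\[
T_pf_0=a_pf_0-\eps(p)p^{k-1}f_1,\qquad T_pf_i=f_{i-1}\quad(1\leq i\leq v),
\]
so $V$ is stable under $T_p$, and on it $T_p$ is killed by
\[
x^{v-1}\bigl(x^2-a_px+\eps(p)p^{k-1}\bigr).
\]
If $p\nmid N_0$, then $v\leq2$, and the roots of the quadratic factor are
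non-zero and, by Theorem~\ref{thm2} or~\ref{thm3}, distinct. If
$p\mid N_0$, then $v=1$ and $p$ divides $N_0$ exactly once, so the
polynomial is $x(x-a_p)$ with $a_p\neq0$. In both cases its roots are
simple.
\end{proof}

The other two applications in \cite[\S4]{CE} follow in the same way as
there.

\begin{corollary}
Let $k\geq2$, and assume Tate's conjecture if $k\geq3$. An eigenform in
$S_k(N)$ satisfies $|a_p|<2p^{(k-1)/2}$ for every prime $p\nmid N$. If $N$
is cube free, the ring generated by the Hecke and diamond operators on
$S_k(N)$ is reduced.
\end{corollary}

\begin{proof}
The number $a_p$ is the sum of the two roots of the Hecke polynomial. They
are distinct, and both have complex absolute value $p^{(k-1)/2}$ by
\cite[Th\'eor\`eme~8.2]{Deligne2}. This gives the strict inequality. The
ring in question is commutative. It is generated by the diamond operators,
which have finite order, and by the $T_p$, which are semi-simple by
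Theorem~\ref{thm4}. In a suitable basis it therefore consists of diagonal
matrices.
\end{proof}

\end{document}
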